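\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\st}{\mathsf t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bd}{\mathbf d}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ut}{\underline\theta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Multi-phase Muskat problem: uniform lifespan]{The multi-phase Muskat problem: uniform lifespan in Sobolev spaces for arbitrary widths, viscosities and dimension}
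\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Muskat problem for finitely many fluids with arbitrary viscosities, separated by graphs over $\R^d$, $d\ge1$. Under the Rayleigh--Taylor condition, we bound the lifespan from below in terms of the $H^s$ norm of the initial interfaces, for any $s>2+d/2$. The data may be large, and nothing is assumed about the widths of the layers, which may even vanish. Castro and Zou had obtained a lifespan independent of the width for three fluids of equal viscosity in the plane and small analytic data. We also show that, when layers collapse, the solutions converge for as long as the limiting solution stays regular and stable, and that the exponent $2+d/2$ is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Incompressible fluids in a homogeneous porous medium move according to Darcy's law. With gravity and permeability normalized to one, the density $\rho$, viscosity $\nu$, velocity $u$ and pressure $p$ satisfy
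\begin{equation}\label{ipm}
(\partial_t+u\cdot\nabla_{x,y})(\rho,\nu)=0,\qquad \nu u+\nabla_{x,y}p+(0,\rho)=0,\qquad \nabla_{x,y}\cdot u=0
\end{equation}
for $(x,y)\in\R^d\times\R$. In the multi-phase Muskat problem, $N+1$ fluids are separated by graphs
\[
\Gamma_j(t)=\{y=c_j+f_j(x,t)\},\qquad 1\le j\le N,
\]
numbered from top to bottom. The $c_j$ are constants and the $f_j$ decay at infinity. Fluid $j$, $0\le j\le N$, has constant density $\rho_j$ and viscosity $\nu_j>0$, and lies below $\Gamma_j$ and above $\Gamma_{j+1}$. The inner layers have widths
\begin{equation}\label{widths}
\theta_j=c_j+f_j-c_{j+1}-f_{j+1},\qquad 1\le j<N.
\end{equation}

The classical energy estimates degenerate when a width becomes small. Castro and Zou \cite{CZ} asked whether the lifespan does too. For $d=1$, $N=2$, equal viscosities and $c=(\sigma,-\sigma)$, they obtained a time of existence independent of $\sigma$ under three assumptions: the data are analytic in a strip, they are small, and $f_1-f_2$ is initially a small multiple of $\sigma$ in an analytic norm. Analyticity compensates for the antisymmetric part of the interaction between the interfaces, which costs a derivative in their energy.

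We remove all three assumptions, together with the restrictions on the viscosities, the dimension and the number of fluids. Here is a short form of Theorems \ref{main} and \ref{sharp}.

\begin{thm}
Let $s>2+d/2$. Suppose that the initial interfaces belong to $H^s$, have widths $\theta_j\ge0$, and satisfy the Rayleigh--Taylor condition. Then the Muskat problem has a unique solution on a time interval that depends on the data only through $|c|$, the $H^s$ norm and the Rayleigh--Taylor constant. For three fluids the problem is locally well posed in $H^s$, uniformly in the width. The lifespan cannot be bounded from below in terms of the $H^{2+d/2}$ norm.
\end{thm}

\subsection{Previous results on the Muskat problem}
For two fluids, local well-posedness in Sobolev spaces was proved by C\'ordoba and Gancedo \cite{CG07} for equal viscosities and by C\'ordoba, C\'ordoba and Gancedo \cite{CCG} with a viscosity jump. Nguyen and Pausader \cite{NP} reached all subcritical spaces in every dimension; see also Matioc and Prokert \cite{MP}.

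For three fluids of equal viscosity, C\'ordoba and Gancedo \cite{CG10} proved local existence and excluded squirt singularities. Gancedo and Strain \cite{GS} showed that the interfaces cannot collide while their curvatures stay bounded. Bierler and Matioc treated subcritical spaces in the plane, for equal viscosities \cite{BM1} and for general ones \cite{BM2}, with an additional invertibility condition if the viscosities are not ordered. Wang \cite{W} proved decay estimates near flat layers for any number of fluids. In these works the interfaces are separated and the constants depend on their distance.

Besides \cite{CZ}, the closest results are due to Zlato\v s. He proved local well-posedness in $H^3$ for two fluids of equal viscosity on the half-plane, allowing the interface to touch the bottom \cite{Z1}, and finite-time breakdown for small touching data \cite{Z2}. By reflection, this is the three-phase problem with equal density jumps and symmetric interfaces.

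\subsection{Related problems and sources of the method}
The analogous question for almost-sharp fronts of the SQG equation was solved in analytic classes by Fefferman and Rodrigo \cite{FR}. Elliptic estimates that do not depend on the distance between interfaces go back to Li and Vogelius \cite{LV}; see \cite{DX,Kim} for higher derivatives. We need tame Sobolev versions, which we prove directly.

Our energy is modeled on the metric for which Otto \cite{O1,O2} interpreted porous media flow as a gradient flow, and our uniqueness proof is a convexity argument in that spirit. We use Alinhac's good unknown \cite{Al}, as \cite{NP} does for two fluids. Enlarging a degenerate coefficient by an amount that depends on the frequency is a device from weakly hyperbolic equations \cite{CJS}. The breakdown in Section \ref{secsharp} follows the mechanism of the quadratic solution of the porous medium equation \cite{ACK}.

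\subsection{Organization of the paper}
Section \ref{secsetting} contains the setting and the main results. In Section \ref{secvel} we estimate the velocity uniformly in the widths. The core of the paper is Section \ref{secenergy}, where we derive the energy estimates. A reader interested only in the lifespan may skip Section \ref{secnoloss} and everything that concerns the weight $\omega$. Section \ref{secproof} completes the proofs of existence, uniqueness and convergence, and Section \ref{secsharp} proves optimality.

\section{Functional setting and main theorem}\label{secsetting}

\subsection{Equations for the interfaces}
From now on $\nabla$ and $\Delta$ act on $x$ only. Let $s_0>(d+3)/2$. A \emph{configuration} is a pair $(c,f)\in\R^N\times H^{s_0}(\R^d;\R^N)$ whose widths \eqref{widths} are nonnegative. Put $\ut=\min\{1,\inf\theta_1,\dots,\inf\theta_{N-1}\}$. A configuration is \emph{regular} if $f\in H^\infty$ and $\ut>0$. Replacing $c_j$ by $c_j-j/k$ and convolving $f$ with a nonnegative mollifier gives a sequence of regular configurations, which we call the \emph{standard approximation}. We write $[\,\cdot\,]_j$ for the value below the $j$th interface minus the value above it, so that $[\rho]_j=\rho_j-\rho_{j-1}$.

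The \emph{velocity} of a configuration is the divergence-free field $u\in L^2(\R^{d+1})$ for which $\nu u+(0,\rho)$ is a gradient. It is unique because $L^2$ gradients are orthogonal to divergence-free fields. To construct it, take a cutoff $\psi(y)$ equal to one on an open interval containing the closed ranges of all $c_j+f_j$, and set
\begin{equation}\label{Pi}
\Pi=-\rho_0y+\sum_j[\rho]_j\big\{\psi(y)(c_j+f_j-y)_++(1-\psi(y))(c_j-y)_+\big\}.
\end{equation}
Then $\|\nabla_{x,y}\Pi+(0,\rho)\|_{L^2}\le C_\psi\|f\|_{H^1}$. The Lax--Milgram theorem gives $u$, with
\begin{equation}\label{uL2}
\|u\|_{L^2}+\|\nabla_{x,y}(p-\Pi)\|_{L^2}\le C_\psi\|f\|_{H^1}.
\end{equation}
The normal trace $\Psi_j=u\cdot(-\nabla f_j,1)|_{\Gamma_j}$ is defined by
\begin{equation}\label{trace}
\int\Psi_j\varphi\,dx=\int_{\{y<c_j+f_j\}}u\cdot\nabla_{x,y}\big(\varphi(x)\psi(y)\big)\,dx\,dy,\qquad\varphi\in C_c^\infty(\R^d),
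\end{equation}
and \eqref{ipm} becomes
\begin{equation}\label{muskat}
\partial_tf_j=\Psi_j,\qquad 1\le j\le N.
\end{equation}
We shall see that $\Psi_j\in H^{s_0-1}$. The \emph{Rayleigh--Taylor coefficients} are
\[
\fa_j=[\rho]_j+[\nu]_j\Psi_j,
\]
and a configuration is \emph{stable} if $\min_j\inf_x\fa_j>0$. Letting $|x|\to\infty$ gives $[\rho]_j\ge\inf\fa_j$. For equal viscosities, stability just means $\rho_0<\dots<\rho_N$.

We flatten the interfaces onto the planes $z=-j$. The layers become $I_0=(-1,\infty)$, $I_j=(-j-1,-j)$ for $1\le j<N$, and $I_N=(-\infty,-N)$. Let $Y(x,z)$ and $\eta(x,z)$ be continuous and affine in $z$ on each layer, with $Y(x,-j)=c_j+f_j$ and $\eta(x,-j)=f_j$, and with $\partial_zY=1$, $\partial_z\eta=0$ on $I_0$ and $I_N$. Thus $\nabla Y=\nabla\eta$, and $J=\partial_zY$ equals $\theta_j$ on the inner layer $I_j$.

For a regular configuration let $U=(v,w)=u(x,Y)$, and let $\Phi$ be $-p(x,Y)-\rho Y$ plus a suitable constant in each layer. Then
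\begin{equation}\label{flat}
\begin{gathered}
\nabla\Phi=\nu(v+w\nabla\eta),\qquad\partial_z\Phi=\nu Jw,\qquad \Psi:=w-v\cdot\nabla\eta,\qquad\partial_z\Psi+\nabla\cdot(Jv)=0,\\
[\Phi]_j=-[\rho]_jf_j,\qquad[\Psi]_j=0,\qquad\Psi(\cdot,-j)=\Psi_j.
\end{gathered}
\end{equation}
Difference quotients in $x$ show that $U\in L^2_zH^k\cap L^\infty_zH^k$ for all $k$, with norms that may depend on $\ut$. The matrix $\sT(v,w)=(v+w\nabla\eta,\,w-v\cdot\nabla\eta)$ is the identity plus a skew matrix, so $|\sT^{-1}|\le1$. From \eqref{flat} we get
\begin{gather}
U=\sT^{-1}(\nabla\Phi/\nu,\Psi),\qquad\partial_zU=J\,\sT^{-1}(\nabla w,-\nabla\cdot v),\label{dzU}\\
[\nu U+(0,\rho)]_j=a_j(-\nabla f_j,1),\qquad a_j:=[\rho]_j+[\nu w]_j=\frac{\fa_j}{1+|\nabla f_j|^2},\label{jump}\\
\Psi_j-\Psi_{j+1}=-\nabla\cdot(\theta_j\bar v_j),\qquad\bar v_j:=\int_{I_j}v\,dz.\label{cont}
\end{gather}
Green's formula gives
\begin{equation}\label{green}
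\int\nu|u|^2\,dx\,dy=\iint(\Psi\partial_z\Phi+Jv\cdot\nabla\Phi)\,dx\,dz=-\sum_j[\rho]_j\int\Psi_jf_j\,dx.
\end{equation}

\subsection{Preliminaries}
We assume $|c|+\|f\|_{H^{s_0}}\le M$. The letter $K$ denotes constants that depend on $M$, $d$, $N$, the $\rho_j$ and $\nu_j$, the exponents, and, from Section \ref{secenergy} on, a lower bound for the $\fa_j$. They never depend on $\ut$. The letter $\gamma$ denotes small positive exponents, and $\|\cdot\|$ is the $L^2$ norm in $x$ or in $(x,z)$. Derivatives in $z$ are taken layer by layer. We put
\[
\tn{U}_{X}=\|U\|_{L^2_zX}+\|U\|_{L^\infty_zX},\qquad
\langle\varphi,\varphi'\rangle_I=\int\varphi\varphi'\,dx\Big|_{z=\inf I}^{z=\sup I},
\]
where infinite endpoints are omitted. Thus $\sum_I\langle\varphi,\varphi'\rangle_I=\sum_j\int[\varphi\varphi']_j\,dx$.

The frequencies $\lambda,\mu$ range over $1,2,4,\dots$. We write $h_\lambda=\Delta_\lambda h$ for the inhomogeneous Littlewood--Paley pieces in $x$, with spectrum in $\lambda/2\le|\xi|\le2\lambda$ when $\lambda>1$. We use standard product and composition estimates as in \cite[Chapter 2]{BCD}. For fixed $\lambda\ge16$ let $h^\lo=\sum_{\mu\le\lambda/16}h_\mu$ and $h^\hi=h-h^\lo$. Since $\Delta_\lambda(g^\lo h^\lo)=0$ and $\Delta_\lambda h^\hi=h_\lambda$,
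\begin{equation}\label{para}
\Delta_\lambda(gh)=gh_\lambda+h^\lo g_\lambda+\cC(g,h),\qquad
\cC(g,h)=[\Delta_\lambda,g]h^\hi+[\Delta_\lambda,h^\lo]g^\hi.
\end{equation}

A function is \emph{localized} if its spectrum lies in $\lambda/4\le|\xi|\le4\lambda$. Let $\tilde\Delta$ be a smooth real even multiplier, equal to one on this annulus and supported in a slightly larger one. Let $\cM$ be convolution with $\lambda^d\langle\lambda x\rangle^{-d-10}$. Then
\begin{equation}\label{bern}
|\tilde\Delta h|+\lambda^{-1}|\nabla\tilde\Delta h|\le C\cM|h|,\qquad|\tilde\Delta h|\le C\lambda^{-1}\cM|\nabla h|.
\end{equation}
A positive function $m$ is \emph{tempered} if $m(x)\le Km(x')\langle\lambda(x-x')\rangle^4$. By Young's inequality $\cM$ is then bounded on $L^2(m\,dx)$, so \eqref{bern} gives Bernstein's inequalities in that space.

\subsection{Statement of the main results}
Let
\[
\cX^s_T=C([0,T];H^{s-1/2})\cap L^2(0,T;H^s).
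\]
A solution is a curve of configurations, with $c$ fixed, that satisfies \eqref{muskat}.

\begin{thm}\label{main}
Let $d,N\ge1$, $s>2+d/2$ and $R,a_0>0$. There is $T>0$, depending only on these numbers and on the $\rho_j$ and $\nu_j$, with the following property. If $(c,f^0)$ is a configuration with
\begin{equation}\label{data}
|c|+\|f^0\|_{H^s}\le R,\qquad\fa_j\ge a_0\quad(1\le j\le N),
\end{equation}
then \eqref{muskat} has a unique solution $f\in\cX^s_T$ with $f(0)=f^0$. It satisfies $\fa_j\ge a_0/2$ and
\begin{equation}\label{bounds}
\|f\|_{\cX^r_T}\le K_r\|f^0\|_{H^r}\quad(r\ge s),\qquad K^{-1}\inf\theta_j(0)\le\theta_j(t)\le K\sup\theta_j(0),
\end{equation}
where the constants depend only on $r$ and on the quantities that determine $T$.

If $N=2$, then also $\sup_{t\le T}\|f(t)\|_{H^s}\le K\|f^0\|_{H^s}$, and $(c,f^0)\mapsto f$ is continuous from the set \eqref{data}, with the topology of $\R^2\times H^s$, into $C([0,T];H^s)$.
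\end{thm}

Let $T^*(c,f^0)$ be the supremum of the $T$ for which there is a solution in $\cX^s_T$ that is stable at every time.

\begin{thm}\label{limit}
Let $s>2+d/2$. Let $(c^k,f^{0,k})$ be configurations that are bounded in $\R^N\times H^s$ and converge in $\R^N\times L^2$ to a stable configuration $(c,f^0)$. Then
\[
\liminf_{k\to\infty}T^*(c^k,f^{0,k})\ge T^*(c,f^0),
\]
and the solutions converge in $C([0,T];H^r)$ for all $T<T^*(c,f^0)$ and $r<s-1/2$. If $f^0\in H^\infty$, the limiting solution stays in $H^\infty$ on $[0,T^*(c,f^0))$.
\end{thm}

\begin{thm}\label{sharp}
Let $N=2$, $\nu_j=1$ and $\rho_j=j-1$. Let $0\le h^0\in C_c^\infty(\R^d)$ be radial, with $h^0(0)=0<\Delta h^0(0)$. Then for every $s>2+d/2$ the configuration $c=0$, $f^0=(h^0,-h^0)$ satisfies
\[
T^*\le\frac{d}{(d+2)\,\Delta h^0(0)}.
\]
There are such data for which $\|f^0\|_{H^{2+d/2}}$ and $T^*$ are both arbitrarily small. For $T>T^*$, the separated data $c=(\sigma,-\sigma)$, $f^0=(h^0,-h^0)$ do not have solutions bounded in $\cX^s_T$ along any sequence $\sigma\to0$.
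\end{thm}

\begin{rem}[The thin-layer limit]
Suppose that all interfaces of the limit in Theorem \ref{limit} coincide initially. By \eqref{bounds} they continue to coincide, and their common graph $h$ solves the two-phase problem for fluids $0$ and $N$. The solutions with thin layers therefore exist and converge to $h$ for as long as $h$ stays in $\cX^s$ and every $[\rho]_j+[\nu]_j\partial_th$ has a positive infimum. For equal viscosities this is the entire lifespan of $h$. With different viscosities the condition can be stronger than the Rayleigh--Taylor condition for $h$, which involves only the sum over $j$.
\end{rem}

\begin{rem}[Comparison and limitations]
The data of \cite{CZ} satisfy \eqref{data} with $s=10$. For $N=2$, $c=(\sigma,-\sigma)$, the standard transport estimate applied to \eqref{cont}, with $\bar v_1\in L^\infty_tH^{s-1}$, also gives $\|f_1-f_2\|_{H^{s-2}}\le K(\sigma+\|f^0_1-f^0_2\|_{H^{s-2}})$. This is the Sobolev form of their control of the distance. We do not study the propagation of analyticity. For $N\ge3$ we obtain $f(t)\in H^s$ only for almost every $t$, and we do not know whether this can be improved. Our constants depend on $N$.
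\end{rem}

\begin{rem}[Choice of the energy]
We measure a perturbation of the interfaces by the least kinetic energy of an incompressible displacement that produces it. In this norm the coupling between the interfaces costs no derivative. However, a thin layer contributes roughly $\int|\Delta_\lambda\theta|^2/(\lambda^2\theta)$ at frequency $\lambda$, which blows up as $\theta\to0$. We therefore replace $\theta$ by $\theta+\lambda^{-2}$. Since $|\nabla\theta|\lesssim\sqrt\theta$, the resulting error is no larger than the commutators that are already present.
\end{rem}

\section{Estimates for the velocity}\label{secvel}

\subsection{Localization and thickening}
Consider a regular configuration. Given $\alpha\in(1/2,1]$, $L\ge1$ and $\lambda\ge16L$, define
\[
\sJ=\begin{cases}J+L\lambda^{-1-\alpha}&\text{on the inner layers},\\1&\text{on $I_0$ and $I_N$},\end{cases}
\qquad\sD=\big(\nabla-\nabla\eta\,\sJ^{-1}\partial_z,\ \sJ^{-1}\partial_z\big).
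\]
Then $\lambda^{-1-\alpha}\le\sJ\le K$, and $|\sD\varphi|$ is comparable to $|\nabla\varphi|+\sJ^{-1}|\partial_z\varphi|$. Constants do not depend on $\lambda$, and they depend on $L$ only when written $K_L$. Put
\[
A_\alpha=1+\tn{U}_{C^{0,\alpha}},\qquad B_\alpha=1+\|f\|_{C^{1,\alpha}}.
\]
We use $J\ge0$ through a form of Glaeser's inequality. Let $\ell=\sJ(x)^{1/(1+\alpha)}\ge\lambda^{-1}$. Taking $|h|=\ell$ in
\[
0\le J(x+h)\le J(x)+\nabla J(x)\cdot h+CB_\alpha|h|^{1+\alpha}
\]
gives $|\nabla J(x)|\le CB_\alpha\ell^\alpha$. Since $\lambda^{-1}\ell^\alpha\le\min\{\sJ,\lambda^{-\alpha}\sqrt\sJ\}$, Taylor's formula yields
\begin{equation}\label{glaeser}
\begin{gathered}
|\nabla J|\le CB_\alpha\sJ^{\alpha/(1+\alpha)},\\
|J(x')-J(x)|\le CB_\alpha\min\big\{\sJ(x),\lambda^{-\alpha}\sqrt{\sJ(x)}\big\}\langle\lambda(x-x')\rangle^2.
\end{gathered}
\end{equation}

We shall work in three settings, each with a weight $m=m_\lambda(x)$.
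\begin{itemize}
\item[(A)] $\alpha<\min\{1,s_0-1-d/2\}$, $L=1$, $m=1$.
\item[(B)] $\alpha=1$, $L=1$, $m=1$.
\item[(C)] $N=2$, $s_0>2+d/2$, $\alpha=1$, $L$ large, and either $m=1$ or $m=\omega$, where
\[
\vartheta=\theta_1+L\lambda^{-2},\qquad\beta=\frac{\lambda\vartheta}{1+\lambda\vartheta},\qquad\omega=\lambda\beta.
\]
\end{itemize}
From $\omega_\lambda^{-1}=(L+\lambda^2\theta_1)^{-1}+\lambda^{-1}$ and \eqref{glaeser} we obtain
\begin{equation}\label{weight}
\begin{gathered}
\tfrac12\le\omega_\lambda\le\lambda,\qquad\omega_\lambda\le\omega_{2\lambda}\le4\omega_\lambda,\\
|\nabla\log\omega|+|\nabla\log(1-\beta)|\le K\vartheta^{-1/2}\le K\lambda L^{-1/2}.
\end{gathered}
\end{equation}
In (A) and (C) we have $B_\alpha\le K$. The logarithmic derivatives of $\omega$ and $1-\beta$ with respect to $\log\vartheta$ are bounded by one. Hence \eqref{glaeser} shows that $1-\beta$, $m^{\pm1}$ and the products $m^{\pm1}\sJ^{\pm1}$ are tempered in these two settings. In (B) the size of $B_1$ will be tracked.

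Let $\zeta=\Delta_\lambda\eta$ and $\zeta_j=\Delta_\lambda f_j$. The good unknowns
\[
P=\Delta_\lambda\Phi-\nu w^\lo\zeta,\qquad F=\Delta_\lambda\Psi+\nabla\cdot(\zeta v^\lo)
\]
are localized. Applying \eqref{para} to \eqref{flat} and using $\partial_z\zeta=\Delta_\lambda J$, we find
\begin{equation}\label{loc}
\begin{aligned}
\nabla P&=\nu(v_\lambda+w_\lambda\nabla\eta+R_1),&R_1&=\cC(\nabla\eta,w)-\zeta\nabla w^\lo,\\
\partial_zP&=\nu(\sJ w_\lambda+R_2),&R_2&=\cC(J,w)-\zeta\partial_zw^\lo-(\sJ-J)w_\lambda,\\
F&=w_\lambda-v_\lambda\cdot\nabla\eta+R_3,&R_3&=-\cC(\nabla\eta,v)+\zeta\nabla\cdot v^\lo,\\
\partial_zF&=-\nabla\cdot(\sJ v_\lambda+R_4),&R_4&=\cC(J,v)-\zeta\partial_zv^\lo-(\sJ-J)v_\lambda,
\end{aligned}
\end{equation}
with jumps
\begin{equation}\label{locjump}
[P]_j=-a_j^\lo\zeta_j,\qquad[F]_j=\nabla\cdot(\zeta_j[v^\lo]_j).
\end{equation}
Let $\cE=|R_1|+|R_3|+\sJ^{-1/2}(|R_2|+|R_4|)$. The first two lines of \eqref{loc} give
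\begin{equation}\label{DP}
\sqrt\sJ\,|\sD P-\nu U_\lambda|\le K\cE.
\end{equation}
The last two give $\langle F,\varphi\rangle_I=\iint_I(\sJ U_\lambda\cdot\sD\varphi+R_3\partial_z\varphi+R_4\cdot\nabla\varphi)$ for $\varphi\in H^1(\R^d\times I)$. Hence, on every layer $I$,
\begin{equation}\label{weak}
\Big|\nu\langle F,\varphi\rangle_I-\iint_I\sJ\,\sD P\cdot\sD\varphi\Big|\le K\iint_I\cE\sqrt\sJ\,|\sD\varphi|.
\end{equation}
We use the following norms, often dropping the index $\lambda$:
\[
\sd_\lambda=\|\sqrt{m_\lambda}f_\lambda\|,\quad\se_\lambda=\|\sqrt{m_\lambda}\,\cE\|,\quad
\cD_r^2=\sum_\lambda\lambda^{2r}\sd_\lambda^2,\quad\cU_r^2=\sum_\lambda\lambda^{2r-2}\|\sqrt{m_\lambda}U_\lambda\|^2.
\]

\begin{lem}\label{errors}
In each of the three settings, for $r>1$,
\[
\sum_{\lambda\ge16L}\lambda^{2(r+\alpha-1)}\se_\lambda^2\le K\big(LB_\alpha^2\,\cU_r^2+A_\alpha^2\cD_r^2\big).
\]
\end{lem}

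\begin{proof}
Let $n(z)=\|U(\cdot,z)\|_{C^{0,\alpha}}$. We write the commutators by means of the kernel of $\Delta_\lambda$, and use \eqref{glaeser} and $\sJ^{-1/2}\le\lambda^{(1+\alpha)/2}$. This gives
\begin{align*}
|[\Delta_\lambda,\nabla\eta]U^\hi|+\sJ^{-1/2}|[\Delta_\lambda,J]U^\hi|&\le CB_\alpha\lambda^{-\alpha}\cM|U^\hi|,\\
\sJ^{-1/2}(\sJ-J)|U_\lambda|&\le C\sqrt L\,\lambda^{-\alpha}\cM|U^\hi|,\\
|[\Delta_\lambda,U^\lo]\nabla\eta^\hi|&\le Cn\lambda^{-\alpha}\cM|\nabla f^\hi|,\\
\sJ^{-1/2}|[\Delta_\lambda,U^\lo]J^\hi|+|\zeta\nabla U^\lo|&\le Cn\lambda^{1-\alpha}\cM|f^\hi|.
\end{align*}
For the remaining terms we claim that
\[
|\partial_zU^\lo|\le Kn\lambda^{1-\alpha}(J+\lambda^{-1})\le Kn\lambda^{1-\alpha}\sqrt\sJ.
\]
By \eqref{dzU}, $\partial_zU=JG$ with $G=\sT^{-1}(\nabla w,-\nabla\cdot v)$. If $k$ is the kernel of $h\mapsto h^\lo$, then
\[
\partial_zU^\lo(x)=J(x)G^\lo(x)+\int k(x-x')\big(J(x')-J(x)\big)G(x')\,dx'.
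\]
The factor multiplying $G(x')$ has $L^1$ norm at most $K\lambda^{-1}$ and $W^{1,1}$ norm at most $K$. If $\alpha=1$, the claim follows from $|G|\le Cn$. If $\alpha<1$, this factor has $B^{1-\alpha}_{1,1}$ norm at most $K\lambda^{-\alpha}$, while $\|G\|_{B^{\alpha-1}_{\infty,\infty}}\le Kn$ by the product rule, since $2\alpha>1$. The claim follows again.

Next, $m_\lambda\le64m_\mu$ for $\mu\ge\lambda/8$, and $\|\sqrt{m_\mu}\nabla f_\mu\|\le K\mu\sd_\mu$. Since $\|n\|_{L^2_z}\le A_\alpha$, we obtain
\[
\lambda^{r+\alpha-1}\se_\lambda\le K\sum_{\mu\ge\lambda/8}\Big(\frac\lambda\mu\Big)^{r-1}\Big(\sqrt LB_\alpha\mu^{r-1}\|\sqrt{m_\mu}U_\mu\|+A_\alpha\mu^r\sd_\mu\Big).
\]
Young's inequality for sequences finishes the proof.
\end{proof}

\subsection{Elliptic estimate}
We begin with a rough bound. Let $W=(\nabla\Phi,\Psi)$. By \eqref{flat}, $\partial_zW=(\nu\nabla(Jw),-\nabla\cdot(Jv))$. Thus the $L^2_zH^{-1}$ norm of $\partial_zW$, and the $L^2$ norm of $W$ on the outer layers, are at most $K\|\sqrt JU\|=K\|u\|$. The jumps of $W$ are at most $K\|f\|$ in $H^{-1}$. Multiplication by $\sT^{-1}$ is bounded on $H^{-1}$, because $s_0-1>\max\{1,d/2\}$. Integrating in $z$ and using \eqref{uL2}, we get
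\begin{equation}\label{rough}
\tn{W}_{H^{-1}}+\tn{U}_{H^{-1}}\le K\big(\|\sqrt JU\|+\|f\|\big)\le K\|f\|_{H^1}.
\end{equation}

\begin{lem}\label{elliptic}
Assume (A), or (C) with $L$ large in terms of $M$. Put
\[
X=\|\sqrt{m\sJ}\,\sD P\|,\qquad\st=\sup_z\big(\|\sqrt mP(z)\|+\lambda^{-1}\|\sqrt mF(z)\|\big).
\]
Then, for $\lambda\ge16L$ and $r>1$,
\begin{gather}
\lambda^{1/2}\|\sqrt{m\sJ}P\|+\lambda^{-1/2}X+\st\le K\big(A_\alpha\sd+\lambda^{-1/2}\se\big),\label{ell1}\\
\cU_r^2+\sum_{\lambda\ge16L}\lambda^{2(r+\alpha-1)}\se_\lambda^2\le K_LA_\alpha^2\cD_r^2.\label{ell2}
\end{gather}
\end{lem}

\begin{proof}
Bernstein's inequalities, \eqref{loc} and \eqref{DP} give
\[
\lambda\|\sqrt{m\sJ}P\|+\|\sqrt{m/\sJ}\,\partial_zP\|\le KX,\qquad
\|\sqrt{m\sJ}F\|+\lambda^{-1}\|\sqrt{m/\sJ}\,\partial_zF\|\le K(X+\se).
\]
Hence the total variations, within the layers, of $\|\sqrt mP(z)\|^2$ and $\lambda^{-2}\|\sqrt mF(z)\|^2$ are at most $K\lambda^{-1}(X+\se)^2$. Both functions vanish as $z\to\pm\infty$. By \eqref{locjump},
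\[
\|\sqrt m[P]_j\|+\lambda^{-1}\|\sqrt m[F]_j\|\le KA_\alpha\sd.
\]
Therefore $\st\le K\lambda^{-1/2}(X+\se)+KA_\alpha\sd$.

Take $\varphi=mP/\nu$ in \eqref{weak} and sum over the layers. The boundary terms add up to $\sum_j\int m[FP]_j$, which is at most $K\lambda A_\alpha\sd\,\st$ in absolute value. We obtain
\[
X^2\le K\lambda A_\alpha\sd\,\st+K\se X+K\lambda^{-1}\|\nabla\log m\|_{L^\infty}X^2.
\]
The last term vanishes if $m=1$, and is absorbed for large $L$ by \eqref{weight} if $m=\omega$. This proves \eqref{ell1}.

On the outer layers we bound $U_\lambda$ by \eqref{DP}. On the inner layers we use $\sT U_\lambda=(\nabla P/\nu-R_1,F-R_3)$ and the bound for $\st$. Together these give
\[
\|\sqrt mU_\lambda\|\le K\lambda\big(A_\alpha\sd+\lambda^{-1/2}\se\big).
\]
We apply this for $\lambda\ge\lambda_1$, and \eqref{rough} for $\lambda<\lambda_1$. By Lemma \ref{errors},
\[
\cU_r^2\le K_{\lambda_1}A_\alpha^2\cD_r^2+KL\lambda_1^{1-2\alpha}\cU_r^2.
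\]
Since $\alpha>1/2$, the last term is absorbed for large $\lambda_1$. Lemma \ref{errors} then gives \eqref{ell2}.
\end{proof}

\subsection{Tame bounds and dependence on the configuration}

\begin{prop}\label{velocity}
The map $(c,f)\mapsto U$ extends continuously to all configurations. The extension satisfies \eqref{dzU}--\eqref{green}, with $\Psi=w-v\cdot\nabla\eta$ and $\Psi(\cdot,-j)=\Psi_j$, and $U=u(x,Y)$ where $J>0$. For $r\ge s_0$,
\begin{equation}\label{tame}
\tn{U}_{H^{r-1}}+\sup_z\|\Psi\|_{H^{r-1}}\le K\|f\|_{H^r}.
\end{equation}
For two configurations, with $\varrho=|c-c'|+\|f-f'\|_{H^1}$,
\begin{gather}
\tn{U-U'}_{L^2\cap L^\infty}+\sup_z\|\Psi-\Psi'\|_{L^2\cap L^\infty}\le K\varrho^\gamma,\label{holder}\\
\|\Psi_j-\Psi_j'\|_{H^{-1/2}}\le K\ut^{-1}\varrho\qquad\text{if }\ut>0.\label{lip}
\end{gather}
\end{prop}

\begin{proof}
Consider first regular configurations, in setting (A). The definitions of $P$ and $F$ give $\|\Delta_\lambda W(z)\|\le K\lambda(\st+A_\alpha\sd)$. By Lemma \ref{elliptic} and \eqref{rough},
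\[
\|U\|_{L^2_zH^{r-1}}+\sup_z\|W\|_{H^{r-1}}\le KA_\alpha\|f\|_{H^r}.
\]
Since $\|W\|_{L^\infty}\le KA_\alpha$, the tame product estimate and \eqref{dzU} give the same bound for $\tn{U}_{H^{r-1}}$. Take $r=s_0$ and interpolate with \eqref{rough}. As $\alpha<s_0-1-d/2$, we get $A_\alpha\le1+KA_\alpha^{1-\gamma}$. Hence $A_\alpha\le K$, and \eqref{tame} follows.

Let $\delta$ denote the difference between the two configurations. Then
\begin{align*}
\nabla\delta\Phi&=\nu(\delta v+\delta w\nabla\eta)+\nu w'\nabla\delta\eta,&\partial_z\delta\Phi&=\nu J\delta w+\nu w'\delta J,\\
\delta\Psi&=\delta w-\delta v\cdot\nabla\eta-v'\cdot\nabla\delta\eta,&\partial_z\delta\Psi&=-\nabla\cdot(J\delta v+v'\delta J).
\end{align*}
By \eqref{tame}, the four products containing $U'$ have $L^2$ norms at most $K\varrho$. The proof of \eqref{rough} therefore gives
\[
\tn{\delta W}_{H^{-1}}+\tn{\delta U}_{H^{-1}}\le K\big(\|\sqrt J\delta U\|+\varrho\big).
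\]
Green's formula reads
\[
\iint\big(\delta\Psi\,\partial_z\delta\Phi+(J\delta v+v'\delta J)\cdot\nabla\delta\Phi\big)=-\sum_j[\rho]_j\int\delta\Psi_j\,\delta f_j,
\]
and yields $\|\sqrt J\delta U\|^2\le K\varrho(\|\delta U\|+\varrho)$. Since $\|\delta U\|+\varrho\le K$, we get $\tn{\delta W}_{H^{-1}}+\tn{\delta U}_{H^{-1}}\le K\sqrt\varrho$. Interpolation with \eqref{tame} proves \eqref{holder}. Using $J\ge\ut$ instead, we get $\|\delta U\|\le K\ut^{-1}\varrho$. This bounds $\delta\Psi$ in $L^2$ and $\partial_z\delta\Psi$ in $L^2_zH^{-1}$, and the trace theorem gives \eqref{lip}.

For a general configuration, the fields $U^k$ of the standard approximation form a Cauchy sequence in $\tn{\cdot}_{H^r}$ for every $r<s_0-1$. The corresponding $u^k$ are bounded in $L^2\cap L^\infty$ and converge almost everywhere. By uniqueness, their limit is the velocity of the configuration. All identities and estimates pass to the limit.
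\end{proof}

\section{A priori energy estimate}\label{secenergy}

To construct solutions we shall use the regularized equation
\begin{equation}\label{reg}
\partial_tf_j=\Psi_j+\epsilon\Delta f_j,\qquad\epsilon\ge0.
\end{equation}
In this section $f\in C^1([0,T];H^\infty)$ is a curve of regular configurations that solves \eqref{reg} and satisfies
\begin{equation}\label{H}
|c|+\|f\|_{H^{s_0}}\le M,\qquad\fa_j\ge a_0>0,\qquad\epsilon\le\ut,\qquad\epsilon\|\nabla^3f\|_{L^\infty}\le1.
\end{equation}
We work in setting (B), or in setting (C) with $\epsilon=0$. Put $B(t)=A_1+B_1$. By \eqref{tame},
\begin{equation}\label{B}
B\le K(1+\|f\|_{H^{s_0+1/2}}),
\end{equation}
and $B\le K$ in setting (C). By \eqref{cont} and \eqref{green},
\begin{gather}
\partial_t\theta_j+\nabla\cdot(\theta_j\bar v_j)=\epsilon\Delta\theta_j,\label{theta}\\
\frac{d}{dt}\sum_j[\rho]_j\|f_j\|^2=-2\int\nu|u|^2-2\epsilon\sum_j[\rho]_j\|\nabla f_j\|^2\le0.\label{potential}
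\end{gather}
The $a_j$ in \eqref{jump} are bounded below by $1/K$ and have $C^{0,1/2}$ norms at most $K$. Hence there are $c_0>0$ and $\lambda_0\ge16L$ such that $a_j^\lo\ge2c_0$ for $\lambda\ge\lambda_0$. By \eqref{locjump},
\begin{equation}\label{diss}
\sum_I\langle\zeta,mP\rangle_I=-\sum_j\int m\,a_j^\lo\zeta_j^2\le-2c_0\sd^2\qquad(\lambda\ge\lambda_0).
\end{equation}

\subsection{The energy of a layer}
For each layer $I=I_i$ define
\[
\cG_i(\varphi,\varphi')=\iint_I\frac{\sJ}{m}\big(\sD\varphi\cdot\sD\varphi'+\varphi\varphi'\big),\qquad
E_i=\sup_{0\ne\varphi\in H^1(\R^d\times I)}\frac{\langle\zeta,\varphi\rangle_I^2}{\cG_i(\varphi,\varphi)}.
\]
Equivalently, $E_i=\cG_i(\chi,\chi)$, where $\chi$ solves
\begin{equation}\label{chi}
\cG_i(\chi,\varphi)=\langle\zeta,\varphi\rangle_I\qquad\text{for all }\varphi\in H^1(\R^d\times I).
\end{equation}
For fixed $\lambda$ this problem is uniformly elliptic, with coefficients smooth in $x$. Thus all $x$-derivatives of $\chi$ lie in $H^1$.

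\begin{lem}\label{size}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\|\sqrt m\zeta_j\|^2\le K\lambda\min\big\{\sum_{i<j}E_i,\ \sum_{i\ge j}E_i\big\}$ for $1\le j\le N$.
\item[(ii)] $E_0+E_N\le K\lambda^{-1}\sd^2$.
\item[(iii)] $E_i\le K\|f_\lambda\|^2$ for all $i$, in (B), and in (C) with $m=\omega$.
\item[(iv)] $\int(1-\beta)|\zeta_1-\zeta_2|^2\le KE_1$ in (C) with $m=\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\tilde y=|\int_{-j}^z\sJ\,dz'|$ and $\varphi=m\zeta_je^{-\lambda\tilde y}$. We have $|\nabla\tilde y|\le K$, $|\nabla m|\le K\lambda m$ and $\int\sJ e^{-2\lambda\tilde y}dz=\lambda^{-1}$. By Bernstein's inequality, $\sum_i\cG_i(\varphi,\varphi)\le K\lambda\|\sqrt m\zeta_j\|^2$. Since $\varphi$ is continuous in $z$, the sums of $\langle\zeta,\varphi\rangle_{I_i}$ over $i<j$ and over $i\ge j$ telescope to $\mp\|\sqrt m\zeta_j\|^2$. Now apply the Cauchy--Schwarz inequality.

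(ii), (iii) Given $\varphi$, let $\tilde\varphi=\tilde\Delta\varphi$, so that $\langle\zeta,\varphi\rangle_I=\langle\zeta,\tilde\varphi\rangle_I$. On an outer layer, and on any layer in (C), \eqref{bern} gives
\[
\iint_I\Big(\frac{\lambda^2\sJ}{m}\tilde\varphi^2+\frac1{m\sJ}|\partial_z\tilde\varphi|^2\Big)\le K\cG_i(\varphi,\varphi),
\quad\text{hence}\quad
\iint_I\frac\lambda m|\tilde\varphi\,\partial_z\tilde\varphi|\le K\cG_i(\varphi,\varphi).
\]
On an outer layer this bounds the squared $L^2$ norm of the trace of $m^{-1/2}\tilde\varphi$ by $K\lambda^{-1}\cG_i(\varphi,\varphi)$. This proves (ii), and also (iii) for $i=0,N$, as $m\le\lambda$.

On an inner layer it suffices to show that $\iint_I(\tilde\varphi^2+|\tilde\varphi\,\partial_z\tilde\varphi|)\le K\cG_i(\varphi,\varphi)$, because the left side controls both traces. For $m=\omega$ this follows from the last display, since $\lambda^2\sJ/\omega=1+\lambda\vartheta\ge1$ and $\omega\le\lambda$. In (B) it follows from $\lambda^{-2}\le\sJ\le K$, which gives $\iint_I(\lambda^{-2}|\nabla\varphi|^2+|\partial_z\varphi|^2)\le K\cG_i(\varphi,\varphi)$.

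(iv) Take $\varphi=(1-\beta)(\zeta_1-\zeta_2)$, independent of $z$. Since $\sJ/\omega=\lambda^{-2}(1-\beta)^{-1}$, \eqref{weight} and Bernstein's inequality give $\cG_1(\varphi,\varphi)\le K\int(1-\beta)|\zeta_1-\zeta_2|^2=K\langle\zeta,\varphi\rangle_{I_1}$.
\end{proof}

In each layer we follow the flow of that layer's own horizontal velocity. Let $V=v^\lo$ and $D_t=\partial_t+V\cdot\nabla$. We claim that
\begin{equation}\label{material}
|\nabla V|+\sJ^{-1}|\partial_zV|+|D_t\nabla\eta|+|D_t\log\sJ|\le KB^2.
\end{equation}
The first term is at most $CB$. By \eqref{dzU} and \eqref{glaeser}, $|\partial_zV|\le CB\cM J\le CB^2\sJ$. The third term is at most $KB$ by \eqref{reg} and \eqref{H}. The last term vanishes on the outer layers. On an inner layer, \eqref{theta} gives
\[
D_t\theta_j=\epsilon\Delta\theta_j-\theta_j\nabla\cdot\bar v_j+(V-\bar v_j)\cdot\nabla\theta_j.
\]
Here $\epsilon\le\theta_j$, and $|V-\bar v_j|\le CB(\lambda^{-1}+\theta_j)\le KB\sqrt\sJ$ by \eqref{dzU}. Also $|\nabla\theta_j|\le CB\sqrt\sJ$ by \eqref{glaeser}. This proves \eqref{material}.

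\begin{lem}\label{derivative}
For every layer $I=I_i$,
\[
\frac{\nu_i}2\frac{dE_i}{dt}\le\langle\zeta,mP\rangle_I+KB^2E_i+K\big(\se+\|\sqrt{m\sJ}P\|\big)\sqrt{E_i}+K\mathcal W_i,
\]
where, with norms taken over $\R^d\times I$,
\[
\mathcal W_i=\|D_t\log m\|_{L^\infty}E_i+\|\sqrt{m\sJ}\,P\,\nabla\log m\|\sqrt{E_i}.
\]
\end{lem}

\begin{proof}
Write $\cG_i(\varphi,\varphi')=\iint_I\sG\,\bd\varphi\cdot\bd\varphi'$, where $\bd\varphi=(\nabla\varphi,\partial_z\varphi,\varphi)$ and $\sG$ is a symmetric matrix. The form $\sG\,\bd\varphi\cdot\bd\varphi$ is comparable to $(\sJ/m)(|\nabla\varphi|^2+\sJ^{-2}|\partial_z\varphi|^2+\varphi^2)$. For any derivative $\partial$ in $(x,t)$, the form $\partial\sG$ is bounded by
\[
K\big(|\partial\nabla\eta|+|\partial\log\sJ|+|\partial\log m|\big)\sG.
\]
On the boundary of the layer, $\partial_t\zeta=F-\nabla\cdot(\zeta V)+\epsilon\Delta\zeta$. We differentiate $E_i$, integrate by parts in $x$, and use \eqref{chi} with $\varphi=V\cdot\nabla\chi$ and $\varphi=\Delta\chi$:
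\[
\frac12\frac{dE_i}{dt}=\langle F,\chi\rangle_I+\epsilon\,\cG_i(\chi,\Delta\chi)+\Big\{\cG_i(\chi,V\cdot\nabla\chi)-\frac12\iint_I\partial_t\sG\,\bd\chi\cdot\bd\chi\Big\}.
\]
After another integration by parts in $x$, the expression in braces equals
\[
\iint_I\sG\,\bd\chi\cdot[\bd,V\cdot\nabla]\chi-\frac12\iint_I\big(D_t\sG+(\nabla\cdot V)\sG\big)\bd\chi\cdot\bd\chi.
\]
The commutator is $(\nabla V\cdot\nabla\chi,\ \partial_zV\cdot\nabla\chi,\ 0)$. By \eqref{material}, the expression is at most $K(B^2+\|D_t\log m\|_{L^\infty})E_i$.

If $\epsilon>0$ we are in setting (B), and $|\nabla\log\sJ|\le CB\ut^{-1/2}$. By Young's inequality,
\[
\epsilon\,\cG_i(\chi,\Delta\chi)=-\epsilon\sum_l\Big(\cG_i(\partial_l\chi,\partial_l\chi)+\iint_I\partial_l\sG\,\bd\chi\cdot\bd\partial_l\chi\Big)\le K\epsilon\ut^{-1}B^2E_i\le KB^2E_i.
\]

Finally, by \eqref{weak}, $\nu_i\langle F,\chi\rangle_I$ differs from $\iint_I\sJ\,\sD P\cdot\sD\chi$ by at most $K\se\sqrt{E_i}$. Taking $\varphi=mP$ in \eqref{chi} gives
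\[
\iint_I\sJ\,\sD P\cdot\sD\chi=\langle\zeta,mP\rangle_I-\iint_I\sJ P\chi-\iint_I\sJ P\,(\nabla\log m,0)\cdot\sD\chi.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Energy estimate for any number of layers}

\begin{prop}\label{apriori}
Under \eqref{H}, for every $r\ge s_0$,
\[
\|f\|_{\cX^r_T}\le K\|f(0)\|_{H^r}\exp\Big(K\int_0^T\big(1+\|f\|_{H^{s_0+1/2}}^2\big)dt\Big).
\]
\end{prop}

\begin{proof}
We use setting (B), where $\mathcal W_i=0$. Let $E_\lambda=\sum_i\nu_iE_i$. Lemma \ref{derivative} and \eqref{diss} give, for $\lambda\ge\lambda_0$,
\[
\frac12\frac{dE_\lambda}{dt}+2c_0\|f_\lambda\|^2\le KB^2E_\lambda+K(\se_\lambda+\|P\|)\sqrt{E_\lambda}.
\]
The first line of \eqref{loc} gives $\|P\|\le K\lambda^{-1}(\|U_\lambda\|+\se_\lambda)$. By Lemma \ref{errors} and \eqref{tame},
\[
\sum_{\lambda\ge\lambda_0}\lambda^{2r}(\se_\lambda+\|P\|)^2\le KB^2\|f\|_{H^r}^2.
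\]
Define
\[
\mathcal F=\sum_j[\rho]_j\|f_j\|^2+\sum_{\lambda\ge\lambda_0}\lambda^{2r}E_\lambda.
\]
By Lemma \ref{size}(i) and (iii), $K^{-1}\|f\|_{H^{r-1/2}}^2\le\mathcal F\le K\|f\|^2_{H^r}$. Summing in $\lambda$ and using \eqref{potential}, we find
\[
\frac{d\mathcal F}{dt}+K^{-1}\|f\|_{H^r}^2\le KB^2\mathcal F+KB\|f\|_{H^r}\sqrt{\mathcal F}.
\]
The result follows from Young's and Gr\"onwall's inequalities and \eqref{B}.
\end{proof}

\subsection{Energy estimate without loss for three fluids}\label{secnoloss}

\begin{prop}\label{noloss}
Let $N=2$, $s_0>2+d/2$, $\epsilon=0$, and assume \eqref{H}. Let $b_1=1$ and $b_\lambda\le b_{2\lambda}\le2b_\lambda$. For $r\ge s_0$, the quantity
\[
\mathcal N(t)=\sum_\lambda b_\lambda^2\lambda^{2r}\sup_{[0,t]}\|f_\lambda\|^2
\]
satisfies $\mathcal N(t)\le Ke^{Kt}\mathcal N(0)$.
\end{prop}

\begin{proof}
Lemma \ref{errors} and \eqref{ell2} hold with the factor $b_\lambda^2$ in all sums, with the same proofs, because $b_\lambda\le8b_\mu$ for $\mu\ge\lambda/8$ and $1\le b_\lambda\le\lambda$. We may therefore omit $b_\lambda$ from the notation. We use setting (C), in which $A_1+B_1\le K$.

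\emph{Step 1: the weight $m=\omega$.} Let $E_\lambda=\sum_i\nu_iE_i$. Lemma \ref{size} gives
\begin{equation}\label{Esize}
\|\zeta_1-\zeta_2\|^2+\|\sqrt\beta f_\lambda\|^2\le KE_\lambda,\qquad E_\lambda\le K\|f_\lambda\|^2.
\end{equation}
On the inner layer, \eqref{material} and \eqref{weight} give $|D_t\log\omega|+\sqrt\sJ\,|\nabla\log\omega|\le K$. By \eqref{ell1},
\[
\mathcal W_1\le KE_1+K(\sd+\se)\sqrt{E_1}.
\]
On the outer layers we only have $|D_t\theta_1|\le K\sqrt\vartheta$, by \eqref{theta} and \eqref{glaeser}. Hence $|D_t\log\omega|+|\nabla\log\omega|\le K\lambda L^{-1/2}$ there. By \eqref{ell1} and Lemma \ref{size}(ii),
\[
\mathcal W_i\le KL^{-1/2}\big(\lambda E_i+(\lambda^{1/2}\sd+\se)\sqrt{E_i}\big)\le KL^{-1/2}\sd^2+K\se\sqrt{E_i},\qquad i=0,2.
\]
Neither $K$ nor $c_0$ depends on $L$. We now fix $L$ so large that these multiples of $\sd^2$ are absorbed by \eqref{diss}. Lemma \ref{derivative} and \eqref{ell1} give
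\begin{equation}\label{weighted}
\frac{dE_\lambda}{dt}+c_0\sd_\lambda^2\le KE_\lambda+K\se_\lambda\sqrt{E_\lambda}\le K\delta^{-1}E_\lambda+\delta\se_\lambda^2
\end{equation}
for $\lambda\ge\lambda_0$ and $0<\delta<1$. By \eqref{ell2},
\[
\sum_{\lambda\ge\lambda_0}\lambda^{2r}\se_\lambda^2\le K\sum_{\lambda\ge\lambda_0}\lambda^{2r}\sd_\lambda^2+K\mathcal N.
\]
Integrate \eqref{weighted}, sum in $\lambda$ and choose $\delta$ small. Using \eqref{Esize}, we obtain
\begin{equation}\label{step1}
\sum_{\lambda\ge\lambda_0}\lambda^{2r}\Big(\sup_{[0,t]}E_\lambda+\int_0^t\se_\lambda^2\Big)\le K\mathcal N(0)+K\int_0^t\mathcal N.
\end{equation}

\emph{Step 2: the outer layers with $m=1$.} Let $\tilde E_\lambda$ be $\lambda(\nu_0E_0+\nu_2E_2)$ computed with $m=1$. By Lemma \ref{size}, it is comparable to $\|f_\lambda\|^2$. We keep the notation $E_\lambda$, $\se_\lambda$ of Step 1, and note that $\|\cE\|\le2\se_\lambda$. The contribution of the inner layer to \eqref{diss} is
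\[
\langle\zeta,P\rangle_{I_1}=\int(\zeta_1-\zeta_2)P|_{z=-1}+\int\beta\zeta_2\big(P|_{z=-1}-P|_{z=-2}\big)+\iint_{I_1}(1-\beta)\zeta_2\,\partial_zP.
\]
We have $\beta\le\sqrt\beta$, $|\partial_zP|\le\vartheta|\sD P|$ and $(1-\beta)\sqrt\vartheta\le\sqrt{\beta/\lambda}$. By \eqref{Esize}, and by \eqref{ell1} with $m=1$,
\[
|\langle\zeta,P\rangle_{I_1}|\le K\sqrt{E_\lambda}\,\big(\|f_\lambda\|+\lambda^{-1/2}\se_\lambda\big).
\]
Lemma \ref{derivative} for $i=0,2$ and \eqref{diss} now give
\[
\frac12\frac{d\tilde E_\lambda}{dt}+2c_0\lambda\|f_\lambda\|^2\le K\lambda\sqrt{E_\lambda}\big(\|f_\lambda\|+\lambda^{-1/2}\se_\lambda\big)+K\lambda^{1/2}\big(\|f_\lambda\|+\se_\lambda\big)\|f_\lambda\|.
\]
If $\lambda_0$ was chosen large enough, then $\frac{d}{dt}\tilde E_\lambda+K^{-1}\lambda\tilde E_\lambda\le K\lambda E_\lambda+K\se_\lambda^2$. Hence
\[
\sup_{[0,t]}\|f_\lambda\|^2\le K\Big(\|f_\lambda(0)\|^2+\sup_{[0,t]}E_\lambda+\int_0^t\se_\lambda^2\Big).
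\]
We sum by means of \eqref{step1}, and control the frequencies $\lambda<\lambda_0$ by \eqref{potential}. This gives $\mathcal N(t)\le K\mathcal N(0)+K\int_0^t\mathcal N$, and Gr\"onwall's inequality applies.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{limit}}\label{secproof}

Fix $s>2+d/2$. Unless stated otherwise, $(d+3)/2<s_0<s-1/2$.

\subsection{Compactness and uniqueness}

\begin{lem}\label{compact}
Assume that all $[\rho]_j>0$. Let $f^k$ solve \eqref{reg} with parameters $c^k\to c$ and $0\le\epsilon_k\to0$. Suppose that $f^k$ is bounded in $\cX^s_T$ and $f^k(0)\to f^0$ in $L^2$. Then a subsequence converges to a solution $f\in\cX^s_T$ of \eqref{muskat}, in $C([0,T];H^r)\cap L^2(0,T;H^{r+1/2})$ for every $r<s-1/2$. The coefficients $\fa_j$ converge uniformly.
\end{lem}

\begin{proof}
By \eqref{tame}, $\partial_tf^k$ is bounded in $L^\infty_tL^2$. Thus a subsequence converges in $C([0,T];C^1_{\rm loc})$ to some $f\in L^\infty_tH^{s-1/2}\cap L^2_tH^s$. At each time, $\rho^k$ and $\nu^k$ converge almost everywhere, so every weak limit of $u^k$ is the velocity of $(c,f)$. By \eqref{trace}, $\Psi_j^k\rightharpoonup\Psi_j$. Hence $f$ solves \eqref{muskat}. Since $\partial_tf\in L^2_tH^{s-1}$, we have $f\in\cX^s_T$.

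The identity \eqref{potential} holds for $f^k$, and for $f$ with $\epsilon=0$. By weak lower semicontinuity and Fatou's lemma,
\[
\limsup_k\sum_j[\rho]_j\|f^k_j(t)\|^2\le\sum_j[\rho]_j\|f^0_j\|^2-2\int_0^t\!\!\int\nu|u|^2=\sum_j[\rho]_j\|f_j(t)\|^2.
\]
So $f^k(t)\to f(t)$ strongly in $L^2$, and uniformly in $t$ by equicontinuity. Interpolation and \eqref{holder} give the remaining assertions.
\end{proof}

\begin{lem}\label{unique}
Let $f,f'\in\cX^s_T$ be solutions with the same initial configuration. If $f$ is stable at every time, then $f=f'$.
\end{lem}

\begin{proof}
The coefficients $\fa_j$ depend continuously on time, by \eqref{holder}. By a continuation argument we may assume that both solutions are stable. Let $b(t)=K(1+\|f\|_{H^s}+\|f'\|_{H^s})$ with $K$ large, so that $b\in L^2(0,T)$. By \eqref{dzU} and \eqref{tame}, $|\nabla_{x,y}u|\le b$ inside each fluid.

For a regular stable configuration, \eqref{jump} shows that the Hessian of $p$ is $-\nu\nabla_{x,y}u$ plus nonnegative matrix-valued measures on the interfaces. By the standard approximation, it follows that $p+b(t)|(x,y)|^2$ is convex for almost every $t$. The same holds for $p'$.

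Along a trajectory of $u$, the vertical distance to an adjacent interface changes at a rate at most $Kb$ times that distance. Thus the trajectories stay in their fluid, forward and backward in time. They define a measure-preserving flow $X(t,\cdot)$, and likewise $u'$ defines $X'$. Let $Z=X'-X$, which belongs to $L^2$. The values of $\rho$ and $\nu$ are the same along corresponding trajectories. With $q=p(t)-p'(t)$, Darcy's law and convexity give
\[
\frac12\frac d{dt}\int\nu(0)|Z|^2=\int\big(\nabla_{x,y}p(X)-\nabla_{x,y}p'(X')\big)\cdot Z\le\int\big(q(X')-q(X)\big)+2b\|Z\|^2.
\]
We claim that the integral on the right vanishes. Since $q$ is Lipschitz and $X$ preserves measure,
\[
\int\big(q\circ X(t)-q\big)=\int_0^t\!\!\int\nabla_{x,y}q\cdot u(\tau)\,dx\,dy\,d\tau,
\]
provided that the right side converges absolutely. By \eqref{uL2}, $q-(\Pi-\Pi')$ has an $L^2$ gradient, which is orthogonal to $u(\tau)$. The function $\Pi-\Pi'$ lies in $L^2$, and its gradient is bounded by $|\rho-\rho'|$ plus an $L^2$ function. Moreover
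\[
\int|\rho-\rho'|\,|u(\tau)|\le K\|f-f'\|\,\Big\|\sup_z|U(\tau)|\Big\|\le K,
\]
because $U,\partial_zU\in L^2$. So the integral converges absolutely, and a cutoff argument shows that $\Pi-\Pi'$ also contributes zero. The same applies to $X'$, which proves the claim. By Gr\"onwall's inequality $Z=0$. The fluids therefore occupy the same regions, and $f=f'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the regularized problem.} Let the initial configuration be regular and let $\epsilon>0$. The heat semigroup gains any number of derivatives less than two at an integrable cost. By \eqref{tame} and \eqref{lip}, the Duhamel map of \eqref{reg} is a contraction in the norm of $C([0,\tau];H^1)$ on the closed set
\[
\big\{f:\ \|f(t)\|_{H^{s_0}}\le\|f^0\|_{H^{s_0}}+1,\ \ \ut(t)\ge\ut(0)/2\ \text{ for }t\le\tau\big\},
\]
if $\tau$ is small. Repeated use of \eqref{tame} and heat smoothing shows that the fixed point lies in $C^1([0,\tau];H^\infty)$. It can be continued as long as $\|f\|_{H^{s_0}}$ and $\ut^{-1}$ stay bounded.

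\emph{Step 2: a uniform time.} Suppose in addition that $|c|+\|f^0\|_{H^s}\le R+1$ and $\fa_j\ge3a_0/4$ initially. Let $[0,T_\epsilon]\subset[0,1]$ be the largest interval on which $\int_0^t\|f\|^2_{H^{s_0+1/2}}\le1$ and \eqref{H} holds with $M=R+2$ and with $a_0/2$ in place of $a_0$. On this interval, Proposition \ref{apriori} and the maximum principle for \eqref{theta} give \eqref{bounds}. In particular, the last two conditions in \eqref{H} hold strictly if $\epsilon$ is small, depending on the datum.

We also have $\|\partial_tf\|\le K$. Interpolation with the bound in $\cX^s_{T_\epsilon}$, together with \eqref{holder}, gives for $t'<t\le T_\epsilon$
\begin{equation}\label{modulus}
\|f(t)-f(t')\|_{H^{s_0}}+\max_j\|\fa_j(t)-\fa_j(t')\|_{L^\infty}+\int_{t'}^t\|f\|^2_{H^{s_0+1/2}}\le K(t-t')^\gamma.
\end{equation}
Hence the other conditions hold strictly up to a time $T>0$ that is independent of $\epsilon$ and of the datum. So $T_\epsilon\ge T$.

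\emph{Step 3: passage to the limit.} Letting $\epsilon\to0$ in Lemma \ref{compact}, we get a solution of \eqref{muskat} on $[0,T]$ that is regular at each time. For data satisfying \eqref{data}, the standard approximation eventually satisfies the assumptions of Step 2, by \eqref{holder}. A second application of Lemma \ref{compact} gives a solution with $\fa_j\ge a_0/2$ and \eqref{bounds}. It is unique by Lemma \ref{unique}.

\emph{Step 4: three fluids.} Now choose $2+d/2<s_0<s$ and consider the regular solutions of Step 3. As long as $|c|+\|f\|_{H^{s_0}}\le R+2$, Proposition \ref{noloss} bounds $\|f\|_{H^s}$. Interpolation then gives $\|f(t)-f^0\|_{H^{s_0}}\le Kt^\gamma$. After decreasing $T$ uniformly, the proposition applies on all of $[0,T]$. In the limit,
\begin{equation}\label{tails}
\sum_\lambda b_\lambda^2\lambda^{2s}\sup_{[0,T]}\|f_\lambda\|^2\le K\sum_\lambda b_\lambda^2\lambda^{2s}\|f^0_\lambda\|^2
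\end{equation}
for all data satisfying \eqref{data}. Taking $b_\lambda=1$ gives $f\in C([0,T];H^s)$ with the stated bound.

If a sequence of data converges in $H^s$, we can choose an admissible $b_\lambda\to\infty$ for which the right side of \eqref{tails} stays bounded. The high frequencies of the solutions are then uniformly small in $C([0,T];H^s)$. The low frequencies converge by Lemmas \ref{compact} and \ref{unique}. This proves continuous dependence. \qed

\subsection{Proof of Theorem \ref{limit}}
Fix $T<T^*(c,f^0)$ and let $f$ be the limiting solution. Choose $M$, $a_0>0$ and $\Lambda$ so that $f$ satisfies
\begin{equation}\label{control}
|c|+\|f(t)\|_{H^{s_0}}\le M,\qquad\inf_x\fa_j(t)\ge a_0,\qquad\int_0^t\|f\|^2_{H^{s_0+1/2}}\le\Lambda
\end{equation}
on $[0,T]$, with strict inequalities.

Suppose first that the data $(c^k,f^{0,k})$ are regular. For large $k$ they satisfy \eqref{control} strictly at $t=0$. While \eqref{control} holds, Proposition \ref{apriori} bounds all Sobolev norms of $f^k$, and \eqref{theta} bounds $\ut$ from below. By Theorem \ref{main}, $f^k$ can then be continued as a regular solution. Let $[0,T_k]\subset[0,T]$ be the largest interval on which \eqref{control} holds. The $f^k$ are bounded in $\cX^s_{T_k}$ and satisfy \eqref{modulus} uniformly.

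Assume that $T_k<T$ along a subsequence, with $T_k\to T_\infty$. Then one of the inequalities \eqref{control} is an equality at time $T_k$. By Lemmas \ref{compact} and \ref{unique}, the three quantities in \eqref{control} converge to those of $f$ on compact subsets of $[0,T_\infty)$, and the first two converge at $t=0$. By \eqref{modulus}, $f$ has an equality at time $T_\infty$. This is a contradiction, so $T_k=T$ for large $k$.

The sequence was arbitrary. Hence, for each $R$, there is a neighborhood of $(c,f^0)$ in $\R^N\times L^2$ in which all regular data with $H^s$ norm at most $R$ have solutions on $[0,T]$ satisfying \eqref{control}. These solutions obey the bounds of Proposition \ref{apriori} for every $r\ge s$. By the standard approximation and Lemma \ref{compact}, the same holds for all configurations in a smaller neighborhood with $H^s$ norm at most $R$. This proves the inequality for the lifespans and the persistence of smoothness. Convergence follows from Lemmas \ref{compact} and \ref{unique}. \qed

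\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Here $\fa_1=\fa_2=1$, so every configuration is stable. The solution is smooth on $[0,T^*)$ by Theorem \ref{limit}. By uniqueness and symmetry it has the form $f=(h,-h)$ with $h\ge0$ radial, and
\[
\partial_th+\nabla\cdot(h\bar v)=0,\qquad\bar v=\bar v_1.
\]
The field $\bar v$ is smooth by \eqref{tame}, and equivariant under $O(d)$. Thus $h$ keeps compact support, $h(0,t)=0$, and
\[
h=\kappa(t)|x|^2+O(|x|^3),\qquad\bar v=b(t)x+O(|x|^2),\qquad\kappa'=-(d+2)b\kappa.
\]

We compute $b$. Let $v^+$ be the trace of $v$ on $\Gamma_1$ from above. By \eqref{dzU}, $\partial_zv=O(|x|^2)$ in the inner layer. By \eqref{jump}, $\bar v=v^+-\nabla h+O(|x|^2)$. Since $\nabla h(0)=0$, incompressibility in the upper fluid gives
\begin{equation}\label{b}
d\,b=\nabla\cdot\bar v(0)=-\partial_yw(0,0^+)-2d\kappa,
\end{equation}
where $w$ is now regarded as a function of $(x,y)$.

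Darcy's law gives $\Delta_{x,y}w=-\Delta(\rho+\operatorname{sgn}y)$, and $\rho+\operatorname{sgn}y=\mathbf 1_{\{|y|<h\}}\operatorname{sgn}y$ has compact support. Let $k(x,y)=|\mathbb S^d|^{-1}y\,(|x|^2+y^2)^{-(d+1)/2}$ be the $y$-derivative of the fundamental solution of $\Delta_{x,y}$. Away from that support, $w=\partial_yk*(\rho+\operatorname{sgn}y)$. Hence, for $y>0$,
\[
w(0,y)=\int\big(2k(x,y)-k(x,y-h(x))-k(x,y+h(x))\big)\,dx.
\]
The $y$-derivative of the integrand is bounded by $Ch^2|x|^{-d-3}$, which is integrable because $h=O(|x|^2)$. By dominated convergence,
\[
\partial_yw(0,0^+)=\frac2{|\mathbb S^d|}\int\Big(\frac1{|x|^{d+1}}-\frac{|x|^2-d\,h^2}{(|x|^2+h^2)^{(d+3)/2}}\Big)dx\ge0.
\]
By \eqref{b}, $b\le-2\kappa$, and so $\kappa'\ge2(d+2)\kappa^2$. Since $\Delta h^0(0)=2d\kappa(0)$, this gives the bound for $T^*$.

Next, let $0\le g\in C_c^\infty$ be radial and equal to $|x|^2$ near the origin, and put $g^i(x)=4^{-i}g(2^ix)$. Then $\lambda^{2+d/2}\|\Delta_\lambda g^i\|\le C\min\{2^{-i}\lambda,2^i\lambda^{-1}\}$. Therefore $h^0=n^{-3/4}\sum_{i=1}^ng^i$ satisfies
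\[
\|h^0\|_{H^{2+d/2}}\le Cn^{-1/4},\qquad\Delta h^0(0)=2d\,n^{1/4},
\]
and we let $n\to\infty$.

Finally, suppose that the solutions with $c=(\sigma,-\sigma)$ were bounded in $\cX^s_T$ along a sequence $\sigma\to0$. Lemma \ref{compact} would give a stable solution in $\cX^s_T$ with $c=0$, so that $T\le T^*$. \qed

\end{document}
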